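\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{\langle #1\rangle}

\title{The diameters of ternary cyclotomic polynomials\\ with a given smallest prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter $D(n)$ of the cyclotomic polynomial $\Phi_n$ is the
difference between its largest and smallest coefficients. For odd
primes $p<q<r$ one has $2\leqslant D(pqr)\leqslant p$. In 2026,
Bachman showed that for each $p$ at least $(p+1)/2$ of these $p-1$
values occur. We prove that all of them occur when $p$ is
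sufficiently large. For every odd prime $p$ we obtain all the even
values and all the values up to $\sqrt p$.
\end{abstract}

\section{Introduction}

Write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{\zeta}(x-\zeta)=\sum_{k=0}^{\phi(n)}c_kx^k,$$
where $\zeta$ ranges over the primitive $n$th roots of unity. There
are two standard measures of the size of the integers $c_k$.

\begin{definition}
The height and the diameter of $\Phi_n$ are
$$A(n)=\max_k|c_k|,\qquad D(n)=\max_kc_k-\min_kc_k.$$
\end{definition}

If $n$ has at most two odd prime factors, then $A(n)=1$. The first
case of interest is therefore the ternary one, where $n=pqr$ with odd
primes $p<q<r$. Gallot and Moree \cite{GM} proved that the
coefficients of $\Phi_{pqr}$ form a set of consecutive integers. Thus
$D(pqr)+1$ is the number of distinct coefficients.

Since $c_0=1$ and $c_q=-1$, we have $D(pqr)\geqslant2$. Bachman
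\cite{B03} proved that $D(pqr)\leqslant p$, and he showed in
\cite{B04,B06} that both bounds are attained for every $p$. Moree and
Ro\c su \cite{MR} found further polynomials of diameter $p$. The
values between the two bounds were taken up in \cite{B26}.

\begin{problem}[Bachman's diameter problem]
Given an odd prime $p$, for which $d$ with $2\leqslant d\leqslant p$
is $D(pqr)=d$ soluble in primes $r>q>p$?
\end{problem}

In \cite{B26}, Bachman determined the coefficient sets of a family
that realizes every height up to $(p+1)/2$. This family has $(p+1)/2$
different diameters. They include $2$, $3$, the even numbers from $6$
to about $2\sqrt p$, and the odd numbers within about $\sqrt p$ of
$p$. He pointed out that it never gives $d=4$. He also showed that
each odd $d\geqslant5$ occurs for at least one $p$, and left open
whether it occurs for all large $p$.

In this paper we solve the problem for all sufficiently large $p$:
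every $d$ with $2\leqslant d\leqslant p$ occurs. If $d$ is even or
$d\leqslant\sqrt p$, we need no assumption on the size of $p$. This
leaves finitely many pairs $(p,d)$, which we do not decide.

\section{Main theorem}

The odd prime $p$ is fixed throughout. We first describe the
coefficients of $\Phi_{pqr}$, for suitable $q$ and $r$, by sums that
depend on a real parameter $\eps$.

\begin{notation}
For real $u$, let $\res u\in[0,p)$ be the residue of $u$ modulo $p$,
and let $\|u\|$ be the distance from $u$ to $p\mathbb Z$. For an
integer $u$ prime to $p$, let $u^*\in[1,p-1]$ be its inverse modulo
$p$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$
otherwise.
\end{notation}

Let $\lambda$ and $j$ be integers with $0<\lambda<p$ and $p\nmid j$.
Put $\rho=\|j\lambda^*\|$, so that $1\leqslant\rho\leqslant(p-1)/2$.
For $x\in\mathbb Z$ and $t\in\mathbb R$, set
$$f(x,t)=[\res x<\lambda]-[0<\res{x-t}<\lambda].$$
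This function has period $p$ in each variable, and
\begin{equation}\label{zero}
f(x,t)=0\qquad(-1<t<0).
\end{equation}

\begin{definition}
Let $\eps\geqslant0$. An \emph{$\eps$-run} $(x,t,L)$, where
$x\in\mathbb Z$, $t\in\mathbb R$ and $0\leqslant L\leqslant p$, is
the sequence of points $(x+lj,\,t+l\eps)$ for $1\leqslant l\leqslant L$.
The numbers $t+l\eps$ are its \emph{levels}. Its \emph{sum} is
$$U=\sum_{l=1}^Lf(x+lj,\,t+l\eps)=X-Y,$$
where, with $y_l=x-t+l(j-\eps)$,
$$X=\sum_{l=1}^L[\res{x+lj}<\lambda],\qquad
Y=\sum_{l=1}^L[0<\res{y_l}<\lambda].$$
The run is \emph{regular} if $0<t<p-\rho-p\eps$ and no $\res{y_l}$
equals $0$ or $\lambda$. It is \emph{central} if
$-2\rho\leqslant t\leqslant t+L\eps\leqslant2\rho$.
\end{definition}

For a prime $q>p$, let $b(i)$ be the coefficient of $x^i$ in
$\Phi_{pq}(x)$ when $0\leqslant i<pq$, and extend $b$ to $\mathbb Z$
with period $pq$. We use the following description from \cite{LL}.

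\begin{theorem}[Lam and Leung, 1996]
Let $\lambda=q^*$ and $\lambda q+\mu p=pq+1$. Suppose
$i\equiv vq+up\pmod{pq}$ with $0\leqslant v<p$ and $0\leqslant u<q$.
Then $b(i)=1$ if $v<\lambda$ and $u<\mu$, $b(i)=-1$ if
$v\geqslant\lambda$ and $u\geqslant\mu$, and $b(i)=0$ otherwise.
\end{theorem}

In other words, $b(i)=[v<\lambda]-[u\geqslant\mu]$. Here
$v=\res{\lambda i}$ and $\res{v-i/q}=\res{-up/q}$. Since
$p(q-\mu)=\lambda q-1$, the latter residue lies in $(0,\lambda)$
exactly when $u\geqslant\mu$. Hence
\begin{equation}\label{binary}
b(i)=f(\lambda i,\,i/q).
\end{equation}

The next lemma passes from runs to coefficients. Its proof uses
Kaplan's formula \cite{Kaplan}. As in Zhao and Zhang \cite{ZZ}, we
read that formula as a truncation of a vanishing sum whose two halves
differ by a shift by a multiple of $q$.

\begin{lemma}\label{transfer}
Let $I\subset(0,\rho/p)$ be an open interval and let $\eps_0\in I$.
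For every sufficiently large prime $q\equiv\lambda^*\pmod p$, there
are $\eps\in I$, a sign $\sigma$ and infinitely many primes $r$ such
that the set $\mathcal C=\{\sigma c_k:k\geqslant0\}$, formed from the
coefficients of $\Phi_{pqr}$, has the following properties.

(A) The sum of every regular $\eps_0$-run belongs to $\mathcal C$.

(B) Each element of $\mathcal C$ is the sum of an $\eps$-run or has
absolute value at most $4M$, where $M$ is the maximum of $|U|$ over
the central $\eps$-runs.

(C) If $\eps<1/(2p)$, each element of $\mathcal C$ is the sum of an
$\eps$-run, or the negative of the sum of an $\eps$-run whose levels
lie in $(-\rho-1,\rho)$.
\end{lemma}

\begin{proof}
Choose an integer $z$ with $\lambda z\equiv j\pmod p$ and
$|z/q-\eps_0|\leqslant p/q$, and put $\eps=z/q$. For large $q$ we have
$\eps\in I$. Then $0<z<q$, and $z$ is prime to $pq$. By Dirichlet's
theorem there are infinitely many primes $r>pq$ with
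$rz\equiv1\pmod{pq}$. For such $r$, expand
$$\Phi_{pqr}(x)=\Phi_{pq}(x^r)\,
\frac{(1+x+\dots+x^{p-1})(1-x^q)}{1-x^{pq}}.$$
Let $\overline i$ be the least nonnegative residue of $i$ modulo $pq$,
and put
$$S(m,J)=\sum_{l=1}^pb(m+lz)\,[\,\overline{m+lz}\leqslant J\,].$$
Since $k-ir\equiv h$ is equivalent to $i\equiv(k-h)z$ modulo $pq$, the
expansion gives
$$c_k=S(m,J)-S(m-qz,J),\qquad m=(k-p)z,\quad J=\lfloor k/r\rfloor.$$
As $r>pq$, every residue $m$ occurs together with every $J\geqslant0$.
Also $qz\equiv\pm\rho q\pmod{pq}$. So, for a suitable sign $\sigma$,
the set $\mathcal C$ consists of the numbers
$$C(m,J)=S(m,J)-S(m+\rho q,J)\qquad(m\in\mathbb Z,\ J\geqslant0).$$

Put $t=m/q$. We may assume $-\rho-p\eps\leqslant t<p-\rho-p\eps$. By
\eqref{binary}, the two sums in $C(m,J)$ come from the runs
$$R_1=(\lambda m,\,t,\,p),\qquad R_2=(\lambda m+\rho,\,t+\rho,\,p)$$
by keeping the terms whose level, reduced modulo $p$, is at most
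$J/q$. Since $c_k=0$ for large $k$, the runs $R_1$ and $R_2$ have the
same sum.

Suppose $t\geqslant0$. All levels then lie in $(0,p)$, and those of
$R_1$ lie below those of $R_2$ because $p\eps<\rho$. Hence $C(m,J)$ is
the sum of an initial part of $R_1$ or, by the equality of the full
sums, of a final part of $R_2$. In either case it is the sum of a run.
Moreover, $J=m+Lz$ gives the sum of $(\lambda m,t,L)$.

This proves (A). Indeed, the sum of a regular run is unchanged by
small changes of $t$ and $\eps$. The numbers $m/q$ with
$\lambda m\equiv x\pmod p$ are spaced $p/q$ apart, and only finitely
many values have to be realized.

Suppose $t<0$. Then $R_1$ and $R_2$ are central. In each of them the
terms kept form at most two runs, so $|C(m,J)|\leqslant4M$. This
proves (B).

Finally let $\eps<1/(2p)$. By \eqref{zero} we may ignore the terms
with level in $(-1,0)$. If $-1\leqslant t<0$, the argument for
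$t\geqslant0$ therefore still applies. If $t<-1$, the levels of $R_1$
lie in $(-\rho-\frac12,-\frac12)$ and those of $R_2$ lie in
$(-\frac12,\rho-\frac12)$. After reduction modulo $p$, the remaining
terms of $R_2$ come before those of $R_1$. So $-C(m,J)$ is the sum of
an initial part of $R_2$ or of a final part of $R_1$. This proves (C).
\end{proof}

Note that $D(pqr)=\max\mathcal C-\min\mathcal C$.

When $j$ divides $\lambda$, the sum of a run almost telescopes. This
is a variant of Hecke's observation \cite{Hecke} that an interval has
bounded remainder for a rotation if its length is a multiple of the
step.

\begin{lemma}\label{tele}
Let $\lambda=wj$ with integers $w\geqslant2$ and $j\geqslant1$, so
that $\rho=\|w^*\|$. Let $0<\eps<\frac12$ and put
$$G(x,t)=\sum_{a=0}^{w-1}\left(\Big\lfloor\frac{x-aj}{p}\Big\rfloor
-\Big\lfloor\frac{x-aj-t-(w-a)\eps}{p}\Big\rfloor\right).$$
Then the sum of the $\eps$-run $(x,t,L)$ is
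\begin{equation}\label{U}
U=G(x+Lj,\,t+L\eps)-G(x,t)-E,\qquad
E=\sum_{l=1}^L[0<\res{y_l}<w\eps].
\end{equation}
If $(2w-1)j<p$ and $\lambda\leqslant p-\rho-p\eps$, then some regular
$\eps$-run has sum $w$.
\end{lemma}

\begin{proof}
In $G(x,t)-G(x-j,t-\eps)$ the sums over $a$ telescope to
$$\Big\lfloor\frac xp\Big\rfloor-\Big\lfloor\frac{x-\lambda}p\Big\rfloor
-\Big\lfloor\frac{x-t-w\eps}p\Big\rfloor
+\Big\lfloor\frac{x-t-\lambda}p\Big\rfloor.$$
This equals
$$[\res x<\lambda]-[w\eps\leqslant\res{x-t}<\lambda]
=f(x,t)+[0<\res{x-t}<w\eps].$$
Summing along the run gives \eqref{U}.

For the last statement take $x=-j$, $L=w$ and
$(w-1)j<t<(w-1)j+\frac12$. Then $X=w$, and
$\lambda-p\leqslant-(w-1)j-1<y_l<0$ for all $l$. So $Y=0$, and the run
is regular because $0<t<\lambda$.
\end{proof}

With $s=t+(w-a)\eps$, the term of index $a$ in $G(x,t)$ equals
\begin{equation}\label{term}
\begin{cases}
\ \ [\res{x-aj}<s]&\text{if }0\leqslant s\leqslant p,\\
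-[\res{x-aj}\geqslant p+s]&\text{if }-p\leqslant s\leqslant0.
\end{cases}
\end{equation}

The next lemma shows that the smallest sum of a run cannot skip a
value as $\eps$ varies.

\begin{lemma}\label{ivt}
Let $B(\eps)$ be the maximum of $-U$ over all $\eps$-runs. If $\eta>0$
and $h$ is an integer with $B(0)<h\leqslant B(\eta)$, then
$B(\eps)=h$ on some nonempty open subinterval of $(0,\eta)$.
\end{lemma}

\begin{proof}
Fix $\eps_1\geqslant0$. We claim that
\begin{equation}\label{step}
B(\eps_1)\leqslant B(\eps)\leqslant B(\eps_1)+1
\end{equation}
for all $\eps$ close enough to $\eps_1$. The first inequality holds
because $Y$ counts points in an open arc and $X$ does not depend on
$\eps$.

Suppose the second fails along a sequence tending to $\eps_1$. Choose
extremal runs with $x,t\in[0,p)$, and pass to a subsequence on which
$x$ and $L$ are constant and $t$ converges. In the limiting
$\eps_1$-run, at least $X+B(\eps_1)+2$ of the residues $\res{y_l}$ lie
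in the closed interval $[0,\lambda]$. A small change of $t$ moves all
of these into $(0,\lambda)$, except those at one endpoint of our
choice. By the definition of $B(\eps_1)$, each endpoint must therefore
carry at least two of them.

Put $\gamma=j-\eps_1$. We have found integers $k,k'$ with $0<k<p$,
$k\gamma\in p\mathbb Z$ and $k'\gamma-\lambda\in p\mathbb Z$. Then
$p\mid k\lambda$, which is impossible. This proves \eqref{step}.

Now let $\Omega=\{\eps\in[0,\eta]:B(\eps)\geqslant h\}$ and
$\eps_1=\inf\Omega$. The set $\Omega$ is open in $[0,\eta]$, contains
$\eta$ and does not contain $0$. Hence $\eps_1\notin\Omega$. By
\eqref{step}, $B=h$ at all points of $\Omega$ close enough to $\eps_1$.
\end{proof}

We also need an estimate for short Kloosterman sums from \cite{BG}. We
use only that the sum is $o(N)$ for $N\geqslant\sqrt p/3$.

\begin{theorem}[Bourgain and Garaev, 2014]\label{kloos}
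For large primes $p$, for $p\nmid a$ and $2\leqslant N<p$,
$$\Big|\sum_{1\leqslant n\leqslant N}e^{2\pi ian^*/p}\Big|
\ll\frac{(\log\log p)^3\log p}{(\log N)^{3/2}}\,N,$$
with an absolute implied constant.
\end{theorem}

We come to the main result.

\begin{theorem}
There is an absolute constant $p_0$ with the following property. Let
$p$ be an odd prime and let $2\leqslant d\leqslant p$. Assume that
$p\geqslant p_0$, or that $d$ is even, or that $d\leqslant\sqrt p$.
Then there are arbitrarily large primes $q<r$ with $D(pqr)=d$.
\end{theorem}

\begin{proof}
The value $d=3$ is obtained for every $p$ in
\cite[Example 2(c)]{B26}. We split the other values into four cases.
In each we choose $\lambda$, $j$ and $I$, fix any $\eps_0\in I$, and
find the extreme elements of the set $\mathcal C$ of Lemma
\ref{transfer}. In the first three cases $I=(0,1/(2p))$.

\bigskip
\textbf{Case 1.} $d=2N$ is even.

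Take $\lambda=N$ and $j=-1$. Every run has $X\leqslant N$. If $L<p$,
the points $y_l$ are more than $1$ apart modulo $p$, so $Y\leqslant N$.
If $L=p$, then $X=N$ and $Y\leqslant N+1$. Hence $|U|\leqslant N$ for
all runs, and (C) gives $\mathcal C\subset[-N,N]$.

The $\eps_0$-runs $(N,N-\frac12,N)$ and $(2N,N-\frac12,N)$ are regular.
The first has $X=N$ and $-N<y_l<0$ for all $l$. The second has $X=0$
and $0<y_l<N$ for all $l$. Since $2N<p$, their sums are $N$ and $-N$.
By (A), $D(pqr)=2N$.

\bigskip
\textbf{Case 2.} $d=5\leqslant\sqrt p$.

Let $n$ be the integer nearest to $p/4$, so that $3n+2\leqslant p$.
Take $\lambda=2$, and choose $j=\pm4$ with $nj\equiv1\pmod p$. Then
$\rho=2$.

Every run has $X\leqslant2$. If $l$ is counted by $Y$, then $x+lj$ is
congruent to an integer in $(t+l\eps,\,t+l\eps+2)\subset(t,t+\frac52)$.
The numbers $x+lj$ are distinct modulo $p$, so $Y\leqslant3$. If $Y=3$,
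these integers are $h,h+1,h+2$, where $h$ lies between two levels of
the run. When the levels lie in $(-3,2)$, it follows that one of the
three integers is $0$ or $1$, so $X\geqslant1$.

Thus $-3\leqslant U\leqslant2$ for all runs, and $|U|\leqslant2$ for
runs with levels in $(-3,2)$. By (C), $\mathcal C\subset[-3,2]$.

The regular $\eps_0$-run $(-j,\frac32,n+1)$ has sum $2$. Indeed, $x+lj$
takes the residues $0,1$ at $l=1,\,n+1$, whereas $Y$ counts the
residues $2,3$, which are taken at $l=2n+1,\,3n+1$.

Next take
$$x=-2-2j,\qquad t=\res{-2-j}-\tfrac32\eps_0,\qquad L=2n+1.$$
Here $\res{-2-j}$ is $2$ or $p-6$, and
$y_l\equiv(l-1)j+(\frac32-l)\eps_0\pmod p$. So the run is regular, and
$l=1,\,n+1,\,2n+1$ are counted by $Y$. The residues $0,1$ are taken by
$x+lj$ at $l=2n+2,\,3n+2$, so $X=0$. The sum is $-3$. By (A),
$D(pqr)=5$.

\bigskip
\textbf{Case 3.} $d=2w+1$ with $7\leqslant d\leqslant\sqrt p$.

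Put $\rho=\|w^*\|$, $j=\lfloor\rho/(w-1)\rfloor+1$ and $\lambda=wj$.
We claim that
\begin{equation}\label{room}
\rho<(w-1)j,\qquad(2w-1)j\leqslant p-2.
\end{equation}
The first inequality is clear. For the second, write $w\rho=ip\pm1$.
Then $ip\leqslant w(p-1)/2+1<wp/2$, so $i\leqslant(w-1)/2$. It follows
that
$$j\leqslant\frac p{2w}+\frac1{w(w-1)}+1,\qquad
(2w-1)j<p-\frac p{2w}+2w.$$
Since $p>4w(w+1)$, this proves \eqref{room}.

In \eqref{U} we have $E\leqslant1$. For if $l\neq l'$ were both
counted, then $\|(l-l')j\|<(w+p)\eps<1$, which is impossible.

The levels of a run differ by less than $\frac12$. Shift $t$ by a
multiple of $p$ and delete the terms that vanish by \eqref{zero}. We
may then assume that the run is empty or has its levels in $[0,p-1]$.
By \eqref{term}, both values of $G$ in \eqref{U} lie in $[0,w]$. Hence
$-w-1\leqslant U\leqslant w$ for every run.

Now consider a run with levels in $(-\rho-1,\rho)$. After the same
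deletion, its levels lie in $[0,\rho)$ or in $(-\rho-1,-1]$. In the
first situation, a term of either value of $G$ in \eqref{U} is $0$ or
$1$, and can be $1$ only if the residue in \eqref{term} lies in
$[0,\rho]$. In the second, it is $0$ or $-1$, and can be $-1$ only if
that residue lies in $[p-\rho,p-1]$.

The $w$ residues cannot all lie in one interval of length $\rho$. If
they did, consecutive ones would differ by exactly $j$, because
$j+\rho<p$. This would give $(w-1)j\leqslant\rho$, contrary to
\eqref{room}. So the two values of $G$ differ by at most $w-1$, and
$|U|\leqslant w$. By (C), $\mathcal C\subset[-w-1,w]$.

By \eqref{room}, Lemma \ref{tele} and (A), we have $w\in\mathcal C$.
For the other extreme, take $x=(w-1)j$ and $t=\lambda-\frac32\eps_0$,
and choose $L\in[1,p]$ with $x+Lj\equiv-1\pmod p$. This $\eps_0$-run is
regular. We have $y_1=\eps_0/2$, so $E=1$. Since $0\leqslant x-aj<t$
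for $0\leqslant a<w$, we have $G(x,t)=w$. On the other hand,
\eqref{room} gives
$$\res{x+Lj-aj}=p-1-aj\geqslant\lambda+1>t+(L+w)\eps_0,$$
so $G(x+Lj,\,t+L\eps_0)=0$. The sum is $-w-1$, and $D(pqr)=2w+1$.

\bigskip
\textbf{Case 4.} $d$ is odd, $\sqrt p<d\leqslant p$, and $p$ is large.

Here we hold the largest element of $\mathcal C$ fixed and adjust the
smallest by Lemma \ref{ivt}. Put $\eta=1/40000$. By Theorem
\ref{kloos} and Weyl's criterion, the numbers $w^*/p$ with
$d/(2+\eta)<w<d/2$ become equidistributed in $[0,1]$ as $p\to\infty$,
uniformly in $d$. So for $p\geqslant p_0$ one of these $w$ satisfies
$2\eta p\leqslant w^*\leqslant4\eta p$. We take $p_0>10^5$, so that
$w>\sqrt p/3>100$. Put
$$e=d-2w,\qquad j=\Big\lceil\frac p{100w}\Big\rceil,\qquad\lambda=wj.$$
Then $\rho=w^*$, and
$$1\leqslant e<\eta w,\qquad j\leqslant\frac{9w}{100}+1,\qquad
2\eta p\leqslant\rho\leqslant\frac{\lambda}{100}.$$
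If $j=1$ then $\lambda<p/2$, and if $j\geqslant2$ then $\lambda<p/50$.

Let $0<\eps\leqslant\eta$ and $\gamma=j-\eps$. We first claim that
\begin{equation}\label{central}
|U|\leqslant w/4\qquad\text{for every central $\eps$-run.}
\end{equation}
At either end of such a run we have $|s|\leqslant3\rho$ in
\eqref{term}. So a term of $G$ vanishes unless
$\|x-aj\|\leqslant3\rho$. The numbers $x-aj$ span less than $p/2$, and
$6\rho<p/2$. Hence $|G|\leqslant6\rho/j+1$.

Since $(p-1)\gamma+w\eps<pj$, the points $y_l$ meet at most $j$ of the
intervals $(np,\,np+w\eps)$ with $n\in\mathbb Z$. Each of these
contains at most $w\eps/\gamma+1$ points, so $E\leqslant2w\eps+j$.
Now \eqref{U} gives
$$|U|\leqslant\frac{12\rho}j+2+2w\eta+j
\leqslant(0.21+2\eta)w+3\leqslant\frac w4,$$
which is \eqref{central}.

Next, $U\leqslant w$ for every $\eps$-run. We may assume
$0\leqslant t<p$. If $t\geqslant p-2\rho$, replacing $t$ by $t-p$ makes
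the run central. Otherwise $t+(L+w)\eps\leqslant p$, so both values of
$G$ in \eqref{U} lie in $[0,w]$.

We now show that
\begin{equation}\label{ends}
B(0)\leqslant w,\qquad B(\eta)\geqslant w+e.
\end{equation}
Write $X=X(x,L)$. Telescoping gives
$$X(x,L)=\sum_{a=0}^{w-1}\left(\Big\lfloor\frac{x+Lj-aj}p\Big\rfloor
-\Big\lfloor\frac{x-aj}p\Big\rfloor\right),$$
and each term is $\lfloor Lj/p\rfloor$ or $\lfloor Lj/p\rfloor+1$. For
$\eps=0$ we have $Y\leqslant X(\lfloor x-t\rfloor,L)$. Hence
$B(0)\leqslant w$.

For the second inequality let $\eps=\eta$. If $j=1$, take $x=w-1$ and
$L=w+e$. Then $X=0$, because $2w+e\leqslant p$. Also $L(1-\eta)<w$, so
we can choose $t$ with every $y_l$ in $(0,w)$. This gives $-U=w+e$.

If $j\geqslant2$, take $x=(w-1)j$ and $L=p-w$. The numbers $x+lj$ take
every residue except $0,j,\dots,(w-1)j$, so $X=\lambda-w$. Let
$\xi=x-t$ range over $(-\gamma,0]$. We have
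$$L\gamma\geqslant pj-\lambda-p\eta\geqslant(j-1)p+\lambda.$$
So the $y_l$ include every point of $\xi+\gamma\mathbb Z$ in the $j$
intervals $(np,\,np+\lambda)$ with $0\leqslant n<j$. The mean of $Y$
over $\xi$ is therefore at least $j\lambda/\gamma\geqslant\lambda+w\eta$.
Some $\xi$ gives $-U\geqslant w+w\eta>w+e$. This proves \eqref{ends}.

By Lemma \ref{ivt}, there is an open interval $I\subset(0,\eta)$ on
which $B=w+e$. Apply Lemma \ref{transfer} with this $I$. By (B),
\eqref{central} and the bound $U\leqslant w$, we get
$$\mathcal C\subset[-w-e,\,w].$$
By Lemma \ref{tele} and (A), $w\in\mathcal C$.

Finally, take an $\eps_0$-run with sum $-w-e$. A small change of $t$
cannot decrease $Y$, and it cannot increase $Y$ because
$B(\eps_0)=w+e$. So we may assume that $0<t<p$ and that no $\res{y_l}$
is $0$ or $\lambda$. By \eqref{central} we must have $t<p-2\rho$, so
the run is regular. By (A), $-w-e\in\mathcal C$. Therefore
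$D(pqr)=2w+e=d$, and the theorem is proved.
\end{proof}

\end{document}
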